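\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ao}{\mathcal{A}_{obst}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmi}{\mathrm{i}}

\title{Logarithmic and Lipschitz stability for sound-hard polyhedral scatterers with a minimal number of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how stably a sound-hard polyhedral scatterer in $\R^N$, $N\ge2$, is determined by finitely many plane waves. Let $d$ be the Hausdorff distance between two scatterers, $h$ the minimal size of their cells and $\varepsilon$ the error in the data. For general scatterers, screens included, and $N$ waves, we prove $\min\{d,h\}\le C|\log\varepsilon|^{-\alpha}$ with $C$ and $\alpha$ independent of $h$. The modulus known before was $\exp(-C(\log|\log\varepsilon|)^{1/2})$.

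For polyhedra, one wave gives a logarithmic estimate in every dimension, and a Lipschitz estimate if one of the two boundaries has a nondegenerate triangulation. With $N-1$ waves, in particular with one wave in the plane, the Lipschitz constant is at most $\exp(Ch^{-\kappa})$. The estimates with explicit dependence on $h$ are optimal up to the values of $\alpha$ and $\kappa$.
\end{abstract}

\section{Introduction}

By a \emph{scatterer} we mean a nonempty compact set $\Sigma\subset\R^N$, $N\ge2$, with connected complement $G$. Fix a wavenumber $k>0$. If $\Sigma$ is sound-hard and is hit by the plane wave of direction $v\in\mathbb S^{N-1}$, the total field is the weak solution of
\begin{equation}\label{direct}
\begin{cases}
\Delta u+k^2u=0,\quad u=e^{\rmi kx\cdot v}+u^s&\text{in }G,\\
\partial_\nu u=0&\text{on }\partial\Sigma,\\
|x|^{(N-1)/2}(\partial_{|x|}u^s-\rmi ku^s)\to0&\text{as }|x|\to\infty.
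\end{cases}
\end{equation}
One \emph{measurement} consists of the values of $u$ on a ball away from $\Sigma$, or of the far-field pattern of $u^s$, for one direction $v$. The inverse problem is to recover $\Sigma$ from few measurements.

For polyhedral scatterers, uniqueness follows from the reflection principle, as first shown by Cheng and Yamamoto \cite{CY} and, for general sound-soft scatterers, by Alessandrini and Rondi \cite{AR}. In the sound-hard case $N$ measurements suffice \cite{LZ}, and they are needed if screens are allowed \cite{LZ2}. One measurement determines a sound-hard polyhedron \cite{EY1,EY2}. A unified account is given in \cite{Ron23}.

Stability was proved by Rondi \cite{Ron08} for sound-soft scatterers, and by Liu, Petrini, Rondi and Xiao \cite{LPRX} for sound-hard ones. With $N$ measurements, \cite[Theorem~3.1]{LPRX} gives
\begin{equation}\label{old}
\min\{d,h\}\le C\exp\big(-c(\log|\log\varepsilon|)^{1/2}\big),
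\end{equation}
with constants independent of $h$. This modulus is weaker than every negative power of $|\log\varepsilon|$. For polyhedra in dimensions $2$ and $3$, the same modulus is obtained there with one measurement and constants depending on $h$. Diao, Liu and Tao \cite{DLT} have recently treated more general boundary conditions in these dimensions, with a negative power of $\log|\log\varepsilon|$ as modulus. We know of no improvement of \eqref{old}.

Better rates are known for related finite-dimensional problems. Lipschitz estimates hold for polygonal and polyhedral conductivity inclusions with infinitely many measurements \cite{BF,ABFV}, and for an insulating polygon in a planar conductor with one measurement \cite{Han}. A nonconstructive H\"older estimate for analytic families is proved in \cite{Car}.

We improve all three sound-hard theorems of \cite{LPRX}, for the same classes of scatterers and in every dimension.
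\begin{itemize}
\item With $N$ measurements, the right-hand side of \eqref{old} is replaced by $C|\log\varepsilon|^{-\alpha}$, still uniformly in $h$ (Theorem~\ref{teoN}).
\item For polyhedra, $N-1$ measurements give the same estimate. Under a nondegeneracy condition on one of the two polyhedra they give $d\le\exp(Ch^{-\kappa})\varepsilon$ (Theorem~\ref{teoN-1}). The condition is automatic in the plane and cannot be dropped in $\R^3$.
\item For polyhedra, one measurement gives both estimates, with constants depending on $h$ (Theorem~\ref{teo1}). For $N\ge3$ we do not make this dependence explicit.
\end{itemize}

The loss in \eqref{old} arises as follows. A discrepancy between two scatterers produces a hyperplane in which $u$ is almost even. In \cite{Ron08,LPRX} this information is carried to infinity through about $\log(1/d)$ reflections, and each of them multiplies the exponent of $\varepsilon$ by a power of $\min\{d,h\}$. We show instead that there is a wide path to infinity which \emph{avoids} all such hyperplanes. Reflections are used only to find the path, so their losses do not accumulate.

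The path is built by folding. A qualitative folding, for a scatterer already known to be symmetric, appears in \cite{Ron23}. Ours is local and approximate. It borrows two ideas from the theory of discrete groups: the Dirichlet fundamental domain, and the rigidity of elements close to the identity. Step~I of Section~\ref{secgeom} is a version of Steps~I and II of \cite[Section~4]{LPRX}. The passage to a Lipschitz estimate, in which smallness is propagated for a function known a priori to be of the size of the unknown error, follows the scheme of \cite{AV,BF}.

Section~\ref{secprel} contains the admissible classes and preliminary estimates. The results are stated in Section~\ref{secres}, the path is constructed in Section~\ref{secgeom}, and the proofs are completed in Section~\ref{secproofs}.

\section{Admissible scatterers and preliminary results}\label{secprel}

We write $B_s(x)$ for open balls, $B_s=B_s(0)$, $T_\Pi$ for the reflection in a hyperplane $\Pi$, and $\varrho(x)=\dist(x,\Sigma)$. A \emph{solution} is a solution of $\Delta w+k^2w=0$. Primes refer to a second scatterer $\Sigma'$, and $d=d_H(\Sigma,\Sigma')$. This distance is at least the one denoted by $d$ in \cite{LPRX}.

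Fix $M$ linearly independent directions $v_1,\dots,v_M$, and let $U=(u_1,\dots,u_M)$ be the vector of the corresponding total fields. Measurements are taken on $B_*=B_{\tilde\rho}(x_0)$, where $|x_0|\ge R+1+\tilde\rho$ and $R$ is as below. We set $R_*=|x_0|+\tilde\rho+1$.

The \emph{a priori data} are $N$, $k$, $B_*$, the directions, and the parameters of the classes below other than $h$. Unless we say otherwise, the positive constants $c$ and $C$ depend only on these.

\subsection{The admissible classes}

For $0<h\le1$, let $\A^h$ be the class $\hat{\mathcal B}^h_{scat}(r,L,R,r_1,\tilde C,\omega,\delta)$ of \cite[Section~2.1]{LPRX}. We use only the following parts of its definition, together with \eqref{apriori} below.
\begin{enumerate}
\item[(G1)] $\Sigma\subset\overline{B_R}$. Two points at distance at least $t$ from $\Sigma$ can be joined by a curve at distance at least $\delta(t)/2>0$ from $\Sigma$.
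\item[(G2)] Let $w\in\partial\Sigma$ and let $O$ be a component of $G\cap B_{r_1}(w)$ with $w\in\partial O$. There is a bi-$W^{1,\infty}$ map $\Phi$, with constant $\tilde C$, from $Q=(-1,1)^{N-1}\times(0,1)$ onto an open set $O'$ with $O\subset O'\subset G$. It sends the bottom face $\Gamma$ of $Q$ into $\partial\Sigma$, and $\dist(\Phi^{-1}(x),\partial Q\setminus\Gamma)\ge\omega_0=\omega(r_1/2)>0$ for $x\in O\cap B_{r_1/2}(w)$.
\item[(G3)] $\partial\Sigma$ is a finite union of \emph{cells}, which meet only at relative boundary points. Each cell is the closure of a Lipschitz domain, with constants $h$ and $L$, in a hyperplane. Moreover $\mathcal H^{N-1}(\partial\Sigma\cap B_s(x))\le Cs^{N-1}$.
\end{enumerate}
The last bound holds because $\partial\Sigma$ is a union of boundedly many mildly Lipschitz hypersurfaces. From (G2),
\begin{equation}\label{chart}
\dist(\xi,\partial Q)/\tilde C\le\varrho(\Phi(\xi))\le\tilde C\xi_N\qquad(\xi\in Q).
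\end{equation}
Comparing areas in (G3), at most $C$ cells meet a ball of radius $h$. Call \emph{skeleton} the union of the relative boundaries of the cells. It follows that, for $0<\epsilon<1$,
\begin{equation}\label{skel}
\parbox{0.82\textwidth}{the part of the skeleton in a ball of radius $\sigma\le h$ is covered by $C\epsilon^{2-N}$ balls of radius $\epsilon\sigma$.}
\end{equation}
In a ball that misses the skeleton, $\partial\Sigma$ is a finite union of pairwise disjoint hyperplane sections of the ball.

Let $\Ao$ be the class of scatterers that are closures of open subsets of $B_R$ which are Lipschitz with constants $r$ and $L$. Let $\Ao^h$ consist of those whose boundary is a union of cells as in (G3). By \cite[Section~2]{LPRX}, $\Ao$ is compact for the Hausdorff distance, and $\Ao^h\subset\A^h$ for suitable parameters. Moreover, for $\Sigma,\Sigma'\in\Ao$,
\begin{equation}\label{close}
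d_H(\partial\Sigma,\partial\Sigma')\le Cd,\qquad
\dist(x,\partial\Sigma)+\dist(x,\partial\Sigma')\le Cd\quad\text{for }x\in\Sigma\triangle\Sigma'.
\end{equation}

\begin{defin}
We call $\Sigma\in\Ao^h$ \emph{$h$-regular} if $\partial\Sigma$ has a triangulation in which any two disjoint simplices, of any dimensions, are at distance at least $h$.
\end{defin}

Every element of $\Ao^h$ is a finite union of convex polytopes, so it is $h'$-regular for some $h'\le h$. If $N=2$ one can take $h'=ch$, because the cells consist of segments of length at least $h$ on a uniformly Lipschitz curve.

\begin{lem}\label{john}
Let $R_2\ge R_*$. There is $c_J>0$, depending also on $R_2$, such that the following holds for $\Sigma\in\A^h$. Any $y\in G\cap\overline{B_{R_2}}$ is joined to any $z$ with $R+1\le|z|\le R_2$ by a $1$-Lipschitz curve $\gamma:[0,l]\to\overline{B_{R_2}}$ with
\[
\varrho(\gamma(t))\ge c_J(\varrho(y)+t).
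\]
\end{lem}

\begin{proof}
If $\varrho(y)<r_1/2$, apply (G2) at a point of $\Sigma$ nearest to $y$, and let $\xi=\Phi^{-1}(y)$. Follow $\Phi(\xi+te_N/\tilde C)$ for $0\le t\le\tilde C\omega_0/2$. By \eqref{chart} the inequality holds on this arc, and $\varrho\ge c$ at its end. If $\varrho(y)\ge r_1/2$, omit this arc.

Continue to $z$ by (G1), keeping $\varrho\ge c$, and project the whole curve onto $\overline{B_{R_2}}$. Finally, replace the second part by a polygonal line through distinct points of a fixed fine net of this ball. Its length is then bounded, and $\varrho\ge c/2$ on it.
\end{proof}

\subsection{Preliminary estimates}

By \cite[Proposition~2.12]{LPRX}, which rests on \cite{MR}, there is a constant $E$ such that, in all these classes,
\begin{equation}\label{apriori}
|U|\le E\ \text{ in }G,\qquad |u_j^s|+|\nabla u_j^s|\le E|x|^{-(N-1)/2}\ \text{ for }|x|\ge R+2.
\end{equation}

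A \emph{tube} is a pair of $1$-Lipschitz maps $\gamma:[0,l]\to\R^N$ and $s:[0,l]\to(0,1]$. Its \emph{balls} are the sets $B_{s(t)}(\gamma(t))$, its \emph{cores} are the concentric balls of half the radius, and its \emph{cost} is $\int_0^l dt/s$. Changing the radius from $s_1$ to $s_2$ at a fixed center costs $|\log(s_1/s_2)|$.

Let $\rho\le\min\{1,\varrho(y)\}$. The curve of Lemma~\ref{john} with radii $s(t)=c(\rho+t)$ is called a \emph{John tube}. Here $c$ is small enough that $s\le\min\{1,\tilde\rho,\varrho(\gamma)/3\}$. The cost is at most $C\log(2/\rho)$.

\begin{lem}\label{tube}
Let $w$ be a solution with $|w|\le H$ in the union of the balls of a tube of cost $J$. If $|w|\le\eta\le H$ in the first core, then $|w|\le CH(\eta/H)^\vartheta$ in every core, where $\vartheta=e^{-C(1+J)}$.
\end{lem}

\begin{proof}
We use the standard three-spheres inequality
\[
\|w\|_{L^\infty(B_{s/2})}\le C\|w\|^\beta_{L^\infty(B_{s/4})}\|w\|^{1-\beta}_{L^\infty(B_s)},\qquad 0<s\le1,
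\]
where $C$ and $\beta\in(0,1)$ depend on $N$ and $k$; see \cite[Lemma~2.13]{LPRX}. Put $t_0=0$ and $t_{i+1}=t_i+s(t_i)/8$. For $t\in[t_i,t_{i+1}]$, the ball $B_{s(t)/4}(\gamma(t))$ lies in the core at time $t_i$. Each of these intervals costs at least $1/9$, so the inequality is applied at most $9J+1$ times.
\end{proof}

\begin{lem}\label{dirlip}
Let $\Sigma,\Sigma'\in\Ao$ and $R_2\ge R_*$. Then $\|U-U'\|_{L^2(G\cap G'\cap B_{R_2})}\le Cd$, where $C$ depends also on $R_2$.
\end{lem}

\begin{proof}
Let $B=B_{R_2+1}$, and let $\mathcal T$ be the radiating exterior Dirichlet-to-Neumann map on $\partial B$. The bilinear form
\[
a_\Sigma(\phi,\zeta)=\int_{B\setminus\Sigma}(\nabla\phi\cdot\nabla\zeta-k^2\phi\zeta)-\int_{\partial B}\zeta\,\mathcal T\phi
\]
is symmetric and satisfies a G\aa rding inequality uniformly in $\Sigma$. A total field $u$ solves $a_\Sigma(u,\cdot)=\ell$, where $\ell$ is a functional on $\partial B$ independent of $\Sigma$.

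The inverses of the forms $a_\Sigma$ are uniformly bounded. Otherwise there are $\Sigma_n\to\Sigma$ in $\Ao$ and $\phi_n$ of unit $H^1$ norm with $\|a_{\Sigma_n}(\phi_n,\cdot)\|\to0$. Extend the $\phi_n$ boundedly to $H^1(B)$ and let $\phi$ be a weak limit. Since $|\Sigma_n\triangle\Sigma|\to0$, we get $a_\Sigma(\phi,\cdot)=0$. So $\phi=0$ in $B\setminus\Sigma$, by uniqueness for \eqref{direct}. Hence $\|\phi_n\|_{L^2(B\setminus\Sigma_n)}\to0$, contradicting G\aa rding's inequality.

Next suppose that $\partial_\nu\phi=0$ on $\partial\Sigma$, and that $\|\phi\|_{H^1}+\|\Delta\phi\|_{L^2}\le C$ in $B\setminus\Sigma$. We use difference quotients, as in \cite{Sav}. In a chart where $G=\{x_N>\varphi(x')\}$, take a cutoff $\chi\ge0$ and put $\phi_t=\phi(\cdot+te_N)$. Test the equation with $\chi\overline{(\phi_t-\phi)}$. Since $\|\phi_t-\phi\|_{L^2}\le Ct$ on the support of $\chi$,
\[
\int_G\chi\,(|\nabla\phi|^2-|\nabla\phi_t|^2)\le-2\operatorname{Re}\int_G\chi\,\nabla\phi\cdot\nabla\overline{(\phi_t-\phi)}\le Ct.
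\]
By a change of variables, the left side equals $\int_{\{\varphi<x_N<\varphi+t\}}\chi|\nabla\phi|^2+O(t)$. The trace inequality bounds the integral of $\chi|\phi|^2$ over the same layer by $Ct$. Reflecting across the graphs and using a partition of unity, we obtain an extension $\tilde\phi\in H^1(B)$ with
\begin{equation}\label{layer}
\int_{\{\dist(\cdot,\partial\Sigma)<t\}}(|\nabla\tilde\phi|^2+|\tilde\phi|^2)\le Ct.
\end{equation}

Finally, let $F$ have unit $L^2$ norm and vanish outside $G\cap G'\cap B_{R_2}$, and solve $a_{\Sigma'}(\phi,\zeta)=\int F\zeta$. Since $\int Fu'=\ell(\phi)=a_\Sigma(\tilde u,\tilde\phi)$,
\begin{equation}\label{dual}
\int F(u-u')=a_{\Sigma'}(\tilde u,\tilde\phi)-a_\Sigma(\tilde u,\tilde\phi).
\end{equation}
The right side is an integral over $\Sigma\triangle\Sigma'$. By \eqref{close}, and \eqref{layer} for $\tilde u$ and $\tilde\phi$, its modulus is at most $Cd$.
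\end{proof}

For an affine map $X(x)=Ax+b$ put $\|X\|=|A|+|b|$. It is a \emph{Killing field} if $A$ is skew-symmetric. Define
\[
\mu(\Sigma)=\min\{\|X\cdot\nabla U\|_{L^\infty(B_*)}:\ X\text{ Killing},\ \|X\|=1\}.
\]
If $f$ is an isometry, then $f-\id$ is a Killing field up to an error $O(\|f-\id\|^2)$. Taylor's formula therefore gives
\begin{equation}\label{rigid}
\|U\circ f-U\|_{L^\infty(B_*)}\ge\tfrac12\mu(\Sigma)\|f-\id\|\qquad\text{if }\|f-\id\|\le c\mu(\Sigma).
\end{equation}
When $M=N$, we let $a_0=\min_{|\nu|=1}\max_j|v_j\cdot\nu|>0$.

\begin{lem}\label{asym}
\textnormal{(a)} If $M=N$, then $\mu\ge c$ on $\A^h$.

\textnormal{(b)} If $M=N-1$, then $\mu\ge c$ on $\Ao$.

\textnormal{(c)} If $M=1$, then $\mu\ge c(h)>0$ on $\Ao^h$.
\end{lem}

\begin{proof}
(a) By \eqref{apriori}, $|X\cdot\nabla U|\ge ka_0|X|/2$ on a fixed distant unit ball, and the supremum of $|X|$ on that ball is at least $c\|X\|$. Since $X\cdot\nabla U$ is a solution, Lemma~\ref{tube} transfers this lower bound to $B_*$.

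By Lemma~\ref{dirlip}, $\mu$ is continuous on the compact class $\Ao$. So for (b) and (c) it suffices to show, on $\Ao$ and on the closure of $\Ao^h$ respectively, that the space
\[
\mathfrak g=\{X\text{ Killing}:\ X\cdot\nabla U=0\text{ in }B_*\}
\]
is trivial. By analyticity, $X\cdot\nabla U=0$ in $G$ for $X\in\mathfrak g$.

The space $\mathfrak g$ contains no constant field $b\ne0$. Indeed, \eqref{apriori} would give $b\cdot v_1=0$. Then $u_1^s$ would be constant on the lines parallel to $b$ that miss $\overline{B_R}$. It would vanish on them, and hence in $G$. Thus $v_1\cdot\nu=0$ almost everywhere on $\partial\Sigma$, whereas $\int_{\partial\Sigma}(x\cdot v_1)(v_1\cdot\nu)=|\Sigma|>0$.

(b) If $Ax+b\in\mathfrak g$, then $(Ax+b)\cdot v_j=o(|x|)$ by \eqref{apriori}, so $Av_j=0$. A skew-symmetric matrix vanishing on a hyperplane is zero. Hence $\mathfrak g=0$.

(c) An element of $\Ao^h$ has at most $Ch^{1-N}$ cells. So if $\Sigma$ is in the closure of $\Ao^h$, then $\partial\Sigma$ lies in finitely many hyperplanes. Near almost every one of its points, it coincides with a hyperplane $\Pi$. There $U$ extends evenly and analytically across $\Pi$. It follows that $\mathfrak g$ is invariant under $X\mapsto DT_\Pi\,(X\circ T_\Pi)$.

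This map preserves the form $\operatorname{tr}(A_1^{\mathsf T}A_2)$, which is a scalar product on $\mathfrak g$ because $\mathfrak g$ has no nonzero constant fields. Take an orthonormal basis $(X_i)$ and put $q=\sum_i|X_i|^2$. The function $q$ does not depend on the basis, so $q\circ T_\Pi=q$. Hence $\partial_\nu q=0$ almost everywhere on $\partial\Sigma$. As $\Delta q=2\dim\mathfrak g$, the divergence theorem gives $|\Sigma|\dim\mathfrak g=0$.
\end{proof}

\section{Statement of the stability results}\label{secres}

In this section $N\ge2$, $0<h\le1$, and $\varepsilon>0$ satisfies
\[
\|U-U'\|_{L^\infty(B_*)}\le\varepsilon.
\]
In the logarithmic estimates we also assume $\varepsilon\le1/2$.

\subsection{General polyhedral scatterers, $N$ measurements}

\begin{teo}\label{teoN}
Let $M=N$. There are $C,\alpha>0$, depending on the a priori data and not on $h$, such that for all $\Sigma,\Sigma'\in\A^h$
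\begin{equation}\label{logest}
\min\{d,h\}\le C|\log\varepsilon|^{-\alpha}.
\end{equation}
In particular $d\le C|\log\varepsilon|^{-\alpha}$ whenever $\varepsilon<\exp(-(C/h)^{1/\alpha})$.
\end{teo}

\subsection{Polyhedra, fewer measurements}

\begin{teo}\label{teoN-1}
Let $M=N-1$. There are $C,\alpha,\kappa>0$, depending on the a priori data and not on $h$, such that \eqref{logest} holds for all $\Sigma,\Sigma'\in\Ao^h$. If at least one of $\Sigma$ and $\Sigma'$ is $h$-regular, then
\begin{equation}\label{lipest}
d\le\exp(Ch^{-\kappa})\,\varepsilon.
\end{equation}
For $N=2$, estimate \eqref{lipest} holds on all of $\Ao^h$.
\end{teo}

\begin{teo}\label{teo1}
Let $M=1$. There are $C_h,\alpha_h>0$, depending on the a priori data and on $h$, such that $d\le C_h|\log\varepsilon|^{-\alpha_h}$ for all $\Sigma,\Sigma'\in\Ao^h$. If at least one of $\Sigma$ and $\Sigma'$ is $h$-regular, then
\[
d\le C_h\,\varepsilon.
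\]
\end{teo}

The next result shows that only the exponents in \eqref{logest} and \eqref{lipest} can be improved.

\begin{prop}\label{sharp}
For suitable $r,L,R$ and a sequence $h\to0$, there are $h$-regular $\Sigma,\Sigma'\in\Ao^h$ with
\[
d\ge h,\qquad\|U-U'\|_{L^\infty(B_*)}\le\exp\big(-ch^{-(N-1)/(N+1)}\big).
\]
\end{prop}

\begin{oss}
The three theorems also hold for the far-field error $\varepsilon_0=\max_j\|u_{j,\infty}-u'_{j,\infty}\|_{L^2(\mathbb S^{N-1})}$, with $\alpha$ halved and $\kappa$ doubled. We use the following fact from \cite{Isa} and \cite[Theorem~4.1]{RS}, in the form given in \cite[Section~2.2]{LPRX}. If a radiating solution in $\{|x|>R+1/2\}$ is bounded by a constant, and its far-field pattern has norm at most $t\le1/2$, then it is bounded by $C\exp(-c|\log t|^{1/2})$ on $B_*$. For the logarithmic estimates, apply this to $U-U'$. For the Lipschitz ones, apply it to $(U-U')/d$, which is bounded by Lemma~\ref{dirlip}.
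\end{oss}

\section{The geometric construction}\label{secgeom}

Throughout this section $\Sigma\in\A^h$, $\mu(\Sigma)\ge\mu_0>0$ and $0<\tau\le\min\{h,1/6\}$. Constants may now depend on $\mu_0$. They never depend on $h$, on $\tau$, or on the grades $m$ defined next.

A function has \emph{grade $m$} on a set if its modulus there is at most $\exp(-\tau^{-m})$. Assertions involving a grade $m-C$ are made for $m$ larger than a constant. By Lemma~\ref{tube}, a solution bounded by $2E$ loses at most $C_\ell$ grades along a tube of cost at most $\ell\log(1/\tau)$. Multiplication by $C\tau^{-C}$ also loses a bounded number of grades.

The following is an approximate version of the flat points of \cite{AR}.

\begin{defin}
The set $Z_m$ of \emph{almost flat points} consists of the points $y$ with $\varrho(y)\ge2\tau$ that lie on a hyperplane $\Pi$ such that $U-U\circ T_\Pi$ has grade $m$ on $B_\tau(y)$.
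\end{defin}

These sets decrease as $m$ increases. We use two further properties.
\begin{enumerate}
\item[(F1)] Let $y\in Z_m$, with hyperplane $\Pi$. Take a tube of cost at most $\ell\log(1/\tau)$ that starts with $B_{2\tau}(y)$, and whose balls are centered on $\Pi$ and contained in $G$. Then $U-U\circ T_\Pi$ has grade $m-C_\ell$ on its cores. In particular, it has grade $m-C$ on $B_{s/2}(y)$ if $2\tau\le s\le\min\{1,\varrho(y)\}$.
\item[(F2)] Let $g$ be an isometry with $g(y)\in Z_m$. If $\varrho(y)\ge2\tau$ and $U\circ g-U$ has grade $m$ on $B_\tau(y)$, then $y\in Z_{m-1}$.
\end{enumerate}
Property (F1) holds because the balls are symmetric in $\Pi$. Property (F2) follows from $g\circ T_{g^{-1}\Pi}=T_\Pi\circ g$.

\subsection*{Step I: from a contact to an almost flat point}

\begin{lem}\label{contact}
Let $f$ be an isometry and let $\Sigma''\in\A^h$ have fields $U''$. Put $S=f^{-1}(\Sigma'')$ and $V=U''\circ f$. Consider a tube of cost at most $\ell\log(1/\tau)$ with $2\tau\le s(t)\le\varrho(\gamma(t))/3$. Suppose that $S$ misses its first ball and that $V-U$ has grade $m$ on its first core. Then one of the following holds:
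\begin{enumerate}
\item[\textnormal{(i)}] $S$ misses all the balls, and $V-U$ has grade $m-C_\ell$ on all the cores;
\item[\textnormal{(ii)}] $Z_{m-C_\ell}$ meets $B_{2s(t)}(\gamma(t))$ for some $t$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ misses all the balls, (i) follows from Lemma~\ref{tube}. Otherwise, let $B_s(z)$ be the first ball whose closure meets $S$, at a point $w$. Let $\sigma=c_1\tau$, with $c_1$ a small constant, and let $z'\in[z,w]$ satisfy $|z'-w|=\sigma$. Continue the tube from $z$ to $z'$ with radius equal to the distance from $w$. Then $V-U$ has grade $m-C_\ell$ on $B_{\sigma/2}(z')$.

Apply (G2) to $S$ at $w$, for the component containing $B_\sigma(z')$, and let $\zeta=\Phi^{-1}(z')$. By \eqref{chart}, $\sigma/\tilde C\le\zeta_N\le\tilde C\sigma$. For small $\epsilon$ consider
\[
P=\{\xi:\ |\xi'-\zeta'|<\sigma,\ \epsilon\sigma<\xi_N<2\epsilon\sigma\}.
\]
The set $\Phi(P)$ lies in $B_{C\sigma}(w)$ and has volume at least $c\epsilon\sigma^N$. The distance of its points from $S$ is between $\epsilon\sigma/\tilde C$ and $2\tilde C\epsilon\sigma$. By \eqref{skel}, the points of $B_{C\sigma}(w)$ within $20\tilde C\epsilon\sigma$ of the skeleton of $S$ have volume at most $C\epsilon^2\sigma^N$. So, fixing $\epsilon$ small, we find $x=\Phi(\xi)$, $\xi\in P$, such that $b=\dist(x,S)\ge c\tau$ and $x$ is at distance at least $10b$ from the skeleton.

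Let $y\in S$ be nearest to $x$. In $B_{9b}(y)$, the set $\partial S$ consists of disjoint hyperplane sections. The one through $y$ lies in a hyperplane $\Pi$ orthogonal to $x-y$. Let $B^+$ be the open half of $B_{b/2}(y)$ on the side of $x$. Suppose that another section met $B^+$. As it does not meet $\Pi$ in $B_{9b}(y)$, it would have slope less than $1/15$ over $\Pi$. It would then cross the open segment between $y$ and $x$, which is impossible. Hence $B^+\cap S=\emptyset$, and $V$ extends evenly to a solution in $B_{b/2}(y)$.

Continue the tube, with radius $c\tau$, along $\Phi([\zeta,\xi])$ and then along $[x,y]$, using the even extension for the last part. This has bounded cost. If $c_1$ is small, it takes place in $B_{\tau/2}(w)\subset G$. Thus $V-U$ has grade $m-C_\ell$ on $B_{c\tau}(y)$. So does
\[
U-U\circ T_\Pi=(U-V)-(U-V)\circ T_\Pi,
\]
after enlarging $C_\ell$. Since $\varrho(y)\ge2s-\tau/2\ge2\tau$, we can increase the radius at $y$ to $2\tau$. We obtain $y\in Z_{m-C_\ell}$, and $|y-z|<2s$.
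\end{proof}

\subsection*{Step II: almost flat points are sparse}

\begin{lem}\label{free}
Let $R_2\ge R_*$. There are constants $m_0$ and $\theta\in(0,1)$, depending also on $R_2$, with the following property. If $x\in\overline{B_{R_2}}$ and $\tau/\theta\le\rho\le\min\{1,\varrho(x)\}/100$, then some $p\in B_\rho(x)$ satisfies $\dist(p,Z_{m_0})\ge\theta\rho$.
\end{lem}

\begin{proof}
Let $y_1,y_2\in Z_{m_0}\cap B_{2\rho}(x)$. Write their hyperplanes as
\[
\Pi_i=\{z:\ (z-x)\cdot\nu_i=b_i\rho\},\qquad(\nu_i,b_i)\in\mathbb S^{N-1}\times[-2,2].
\]
By (F1), $U-U\circ T_{\Pi_i}$ has grade $m_0-C$ on $B_{47\rho}(x)$. Hence, for $f=T_{\Pi_1}T_{\Pi_2}$, the function $U\circ f-U$ has grade $m_0-C$ on $B_\rho(x)$.

Suppose that $|\nu_1-\nu_2|+|b_1-b_2|\le\epsilon$. Then $|f(z)-z|\le C\epsilon(\rho+|z-x|)$ for all $z$. For a small constant $\epsilon$, the map $f$ therefore sends into $G$ all the balls of a John tube from $x$ to any point of $B_*$. Also, \eqref{rigid} applies to $f$. By Lemma~\ref{tube}, $U\circ f-U$ has grade $m_0-C$ on $B_*$. If $m_0$ is large, \eqref{rigid} gives
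\[
2\dist(y_2,\Pi_1)=|f(y_2)-y_2|\le\tau.
\]

Partition $\mathbb S^{N-1}\times[-2,2]$ into $C\epsilon^{-N}$ sets of diameter at most $\epsilon$. We have shown that $Z_{m_0}\cap B_{2\rho}(x)$ lies within $\tau$ of a union of at most $C\epsilon^{-N}$ hyperplanes. If $\theta$ is small, the $2\theta\rho$-neighborhood of this union has too little volume to cover $B_\rho(x)$. Any $p\in B_\rho(x)$ outside it has the required property.
\end{proof}

\subsection*{Step III: reaching the far region by folding}

\begin{prop}\label{path}
Let $\bar R\ge R_*$. There are constants $m_1$, $K$ and $C$, depending also on $\bar R$, with the following property. Put
\[
D(z)=\min\{1,\dist(z,\Sigma\cup Z_{m_1})\}.
\]
If $B_\rho(x)\subset B_{\bar R}$ and $K\tau\le\rho\le\min\{1,\varrho(x)\}/100$, then a point of $B_\rho(x)$ is joined to $\partial B_{\bar R}$ by a tube of cost at most $C\log(1/\tau)$ with radii $s=D(\gamma)/3\ge2\tau$.
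\end{prop}

\begin{proof}
Take $R_2=6\bar R$, and let $c_J$, $m_0$ and $\theta$ be as in Lemmas~\ref{john} and \ref{free}. We choose $m_1\ge m_0$ and $K$ at the end. No other constant depends on them.

Let $p$ be a point and $f$ an isometry. We say that $(p,f)$ has \emph{grade $m$} if $B_{2\tau}(p)$ misses $\Sigma\cup f^{-1}(\Sigma)$ and $U\circ f-U$ has grade $m$ on $B_\tau(p)$.

\medskip
\noindent\emph{1. An alternative for segments.}
Let $(p,f)$ have grade $m\le m_1$, and let $2\tau\le a\le1/2$. Suppose that $|p-q|\le\ell a$ and that $\varrho\ge6a$ on $[p,q]$. Then one of the following holds:
\begin{enumerate}
\item[(A)] $D\ge a/2$ on $f([p,q])$, and $(q,f)$ has grade $m-C_\ell$;
\item[(B)] $Z_{m-C_\ell}$ has a point at distance less than $4a$ from $[p,q]$.
\end{enumerate}
To see this, apply Lemma~\ref{contact} with $V=U\circ f$. Use the tube that grows at $p$ from radius $2\tau$ to $2a$ and then slides to $q$. Case (ii) gives (B). In case (i), $f^{-1}(\Sigma)$ is at distance at least $2a$ from the segment, and $U\circ f-U$ has grade $m-C_\ell$ within distance $a$ of it. If $f^{-1}(Z_{m_1})$ comes within $a/2$ of the segment, (F2) gives (B). Otherwise (A) holds.

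\medskip
\noindent\emph{2. Folding one segment.}
Let $\rho\le\min\{1,\varrho(x)\}/100$ and $a=\theta\rho/5\ge12\tau$. Let $p\in B_\rho(x)$ and $q\in\overline{B_{4\rho}(p)}$ both be at distance at least $5a$ from $Z_{m_0}$. Let $(p,f)$ have grade $m$, where $m_0+C\le m\le m_1$. We claim that there is an isometry $f'$ such that
\begin{equation}\label{fold}
(q,f')\text{ has grade }m-C,\qquad|f(p)-f'(q)|\le4\rho,\qquad D\ge a/2\text{ on }[f(p),f'(q)].
\end{equation}

We construct successive isometries $g$, starting from $g=\id$, such that $q'=g(q)\in\overline{B_{4\rho}(p)}$ and $U\circ g-U$ has grade $m-C$ on $B_{2\rho}(q)$. Apply the alternative to $(p,f)$ and the segment $[p,q']$. If (A) holds, then $f'=f\circ g$ satisfies \eqref{fold}.

If (B) holds, let $\Pi$ be the hyperplane of the almost flat point. By (F1), $U-U\circ T_\Pi$ has grade $m-C$ on $B_{40\rho}(p)$. So all points of $\Pi\cap B_{10\rho}(p)$ belong to $Z_{m-C}$. The hypothesis on $p$ gives $\dist(p,\Pi)\ge5a$. The hypothesis on $q$, together with (F2) for $g$, gives $\dist(q',\Pi)\ge5a$. But $\Pi$ passes within $4a$ of $[p,q']$. Hence $\Pi$ separates $p$ from $q'$, and
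\[
|T_\Pi q'-p|^2=|q'-p|^2-4\dist(p,\Pi)\dist(q',\Pi)\le|q'-p|^2-100a^2.
\]
Replace $g$ by $T_\Pi\circ g$ and repeat. This can happen at most $4/\theta^2$ times.

Each reflection is obtained directly from the same pair $(p,f)$, and is applied to a ball contained in $B_{6\rho}(p)$. So the error of $g$ is the sum of at most $4/\theta^2$ errors of the same grade $m-C$. This justifies the induction and proves the claim.

\medskip
\noindent\emph{3. One round.}
Let $y\in B_{\bar R}$ and $b=D(y)$. Put $c_0=c_J/(200R_2)$, and suppose that $\theta c_0b\ge60\tau$. We construct a polygonal path from $y$, of length at most $Cb$, on which $D\ge\theta c_0b/10$. It will either leave $B_{\bar R}$ or end at a point where $D\ge2b$.

Let $\gamma:[0,l]\to\overline{B_{R_2}}$ be the curve of Lemma~\ref{john} from $y$ to a point of $\partial B_{R_2}$. Put $t_0=0$ and, as long as $t_i\le l$,
\[
x_i=\gamma(t_i),\qquad\rho_i=c_0(b+t_i)=c_0b(1+c_0)^i,\qquad t_{i+1}=t_i+\rho_i.
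\]
Then $\rho_i\le\min\{1,\varrho(x_i)\}/100$. Choose $p_i\in B_{\rho_i}(x_i)$ by Lemma~\ref{free}, so that $\dist(p_i,Z_{m_0})\ge\theta\rho_i$. Note that $|p_{i+1}-p_i|\le4\rho_i$. Fix a constant $n$ with $\theta c_0(1+c_0)^{n-1}\ge20$.

Start with the segment $[y,p_0]$, on which $D\ge b/2$, and with $f_0=\id$. The pair $(p_0,f_0)$ has grade $m_1$. Repeated use of \eqref{fold} gives pairs $(p_i,f_i)$ of grade $m_1-Ci$, for $i\le n$ and $t_i\le l$. The segment $[f_i(p_i),f_{i+1}(p_{i+1})]$ has length at most $4\rho_i$, and $D\ge\theta\rho_i/10$ on it. If $t_n\le l$, we stop at $f_n(p_n)$, where $D\ge\theta\rho_{n-1}/10\ge2b$.

Otherwise, let $j<n$ be the last index with $t_j\le l$. Since $l\ge5\bar R$, we have $\rho_j\ge c_0$ and $b\ge c$. Also $p=p_j$ satisfies $|p|\ge6\bar R-1$. Apply the alternative to $(p,f_j)$, with $a=\theta c_0/5$ and $q=p+2\bar Rv_1$. The segment $[p,q]$ lies outside $B_{3\bar R}$.

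Suppose that (B) holds, with a point $y_1$, a hyperplane $\Pi$ and a unit normal $\nu$. From $y_1$, follow for a length $\Lambda$ a ray in $\Pi$ on which $|z|$ does not decrease. Use (F1) and interior gradient estimates along this ray, and \eqref{apriori} at its end. On $\Pi$ we have $2\partial_\nu u_1=\partial_\nu(u_1-u_1\circ T_\Pi)$, so
\[
k|\nu\cdot v_1|\le E\Lambda^{-(N-1)/2}+\exp(-\tau^{-(m_1-C_\Lambda)}).
\]
For a large constant $\Lambda$, and then for large $m_1$, this gives $2\bar R|\nu\cdot v_1|<a$. Hence $\dist(p,\Pi)<5a$. The segment from $y_1$ to the projection of $p$ on $\Pi$ stays within $5a$ of $[p,q]$. By (F1), that projection belongs to $Z_{m_0}$, contrary to the choice of $p$.

So (A) holds, and we append $f_j([p,q])$ to the path. This segment has length $2\bar R$, so it is not contained in $B_{\bar R}$.

A round loses a bounded number of grades, since $n$ is a constant. We fix $m_1$ so large that all grades occurring in it stay above $m_0$ and above the thresholds used.

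\medskip
\noindent\emph{4. Conclusion.}
Take $K=60/(\theta^2c_0)$. Lemma~\ref{free} gives $y\in B_\rho(x)$ with $D(y)\ge\theta\rho$, so a round can start at $y$. Perform successive rounds until the path first meets $\partial B_{\bar R}$. Every round starts afresh from the identity, so the same $m_1$ serves for all of them.

Each round but the last at least doubles $D$, so there are at most $C\log(1/\tau)$ rounds. Each contributes at most $C$ to the integral of $1/D$ along the path, and $D\ge6\tau$ throughout.
\end{proof}

\section{Proofs of the stability results}\label{secproofs}

We may assume $d>0$. For the logarithmic estimates, set $\tau=c\min\{d,h\}$ with a small constant $c$. It suffices to find a constant $m$ for which $U-U'$ cannot have grade $m$ on $B_*$. Indeed, then $|\log\varepsilon|<\tau^{-m}$, which is \eqref{logest} with $\alpha=1/m$. For these estimates we exchange $\Sigma$ and $\Sigma'$ if necessary, and fix $x_1\in\Sigma'$ with $\varrho(x_1)=d$.

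\subsection{The case of $N$ measurements}

\begin{proof}[Proof of Theorem~\ref{teoN}]
By Lemma~\ref{asym}(a), Section~\ref{secgeom} applies with a constant $\mu_0$. Using \eqref{apriori}, choose $\bar R\ge R_*+3$ so that $|u_j^s|$ and $|\nabla u_j^s|/k$ are at most $a_0/10$ for $|z|\ge\bar R-2R_*-4$. Let $m_1$ be given by Proposition~\ref{path}. Suppose that $U-U'$ has grade $m$ on $B_*$, where $m$ is a sufficiently large constant.

Take a John tube from $x_1$ to $x_0$, with $R_2=R_*$ and $\rho=\min\{1,d\}$, and run it backwards. Apply Lemma~\ref{contact} with $S=\Sigma'$. Case (i) is impossible, since $x_1\in\Sigma'$. So there is $y\in Z_{m-C}\subset Z_{m_1}$ with $\varrho(y)\ge cd$ and $|y|\le R_*+2$. Let $\Pi$ be its hyperplane, $\nu$ a unit normal, and $T=T_\Pi$.

Apply Proposition~\ref{path} at $y$, with $\rho=\min\{1,\varrho(y)\}/100$. Since $y\in Z_{m_1}$, the first ball of the resulting tube lies in $B_{2\rho}(y)$. It therefore misses $T(\Sigma)$, and by (F1) the function $U\circ T-U$ has grade $m-C$ on it. Apply Lemma~\ref{contact} to this tube, with $S=T(\Sigma)$ and $V=U\circ T$. Case (ii) is impossible, because $2s<D(\gamma)$ and $m-C\ge m_1$.

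Hence $U\circ T-U$ and its gradient have grade $m-C$ at a point $z\in\partial B_{\bar R}$. Note that $|Tz|\ge\bar R-2R_*-4$. Put $e_j=e^{\rmi kz\cdot v_j}$ and $e_j'=e^{\rmi kTz\cdot v_j}$. Comparing values and derivatives in the direction $\nu$, we get for large $m$
\[
|e_j-e_j'|\le a_0/2,\qquad|v_j\cdot\nu|\,|e_j+e_j'|\le a_0/2.
\]
The first inequality gives $|e_j+e_j'|\ge1$. So $|v_j\cdot\nu|\le a_0/2$ for every $j$, contradicting the definition of $a_0$.
\end{proof}

\subsection{The cases of $N-1$ measurements and of one measurement}

Theorems~\ref{teoN-1} and \ref{teo1} follow from the next proposition and Lemma~\ref{asym}(b), (c). For Theorem~\ref{teo1}, note that $d\le2R$ gives $d\le Ch^{-1}\min\{d,h\}$. For $N=2$, recall that every element of $\Ao^h$ is $ch$-regular.

\begin{prop}\label{obst}
Let $\Sigma,\Sigma'\in\Ao^h$ satisfy $\mu(\Sigma),\mu(\Sigma')\ge\mu_0>0$. Then \eqref{logest} holds. If $\Sigma$ is $h$-regular, then \eqref{lipest} holds too. The constants depend only on the a priori data and on $\mu_0$.
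\end{prop}

\begin{proof}[Proof of \eqref{logest}]
Since $\Sigma'$ is Lipschitz, $\Sigma'\cap B_{d/2}(x_1)$ contains a ball $B_\rho(x)$ with $\rho=cd\le\min\{1,\varrho(x)\}/100$. Proposition~\ref{path}, with $\bar R=R_*$, gives a tube from a point of $\Sigma'$ to a point $z\in\partial B_{R_*}$.

Suppose that $U-U'$ has grade $m$ on $B_*$. By Lemma~\ref{tube}, applied outside $\overline{B_R}$, it has grade $m-C$ on $B_{1/2}(z)$. Apply Lemma~\ref{contact} to the reversed tube, with $S=\Sigma'$. Case (i) is impossible because the tube ends in $\Sigma'$. Case (ii) is impossible once $m-C\ge m_1$.
\end{proof}

\begin{proof}[Proof of \eqref{lipest}]
Let $a_j=(c_1h)^j$ and $\sigma=a_{N+1}$, where $c_1=1/(20N(R+1))$. Let $c_2$ be a small constant. If $d>c_2\sigma$, then \eqref{logest} gives $\varepsilon\ge\exp(-Ch^{-\kappa})$, and \eqref{lipest} follows from $d\le2R$. So assume $d\le c_2\sigma$. We may also assume $\varepsilon\le d$.

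\medskip
\noindent\emph{1. Matching the faces.}
Let $z$ belong to a cell of $\Sigma'$, which lies in a hyperplane $\Pi'$. The part of the cell in $B_{\sigma/4}(z)$ has area at least $c\sigma^{N-1}$. By \eqref{skel}, it contains a point $y$ at distance at least $\epsilon\sigma$ from both skeletons, for a small constant $\epsilon$.

In $B_{\epsilon\sigma}(y)$, each boundary is a union of disjoint hyperplane sections. Each boundary is also locally a Lipschitz graph, so its points in $B_a(y)$, with $a=c\epsilon\sigma\le\sigma/4$, can be joined along it within $B_{\epsilon\sigma}(y)$. They thus lie in a single section. By \eqref{close}, $\partial\Sigma$ meets $B_{Cd}(y)$. Hence, in $B_a(y)$, the set $\partial\Sigma'$ coincides with $\Pi'$ and $\partial\Sigma$ coincides with a hyperplane $\Pi$.

By \eqref{close} again, for small $c_2$ the two obstacles lie on the same side, and $f=T_\Pi T_{\Pi'}$ satisfies
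\begin{equation}\label{disp}
|f(x)-x|\le Cd\,(1+|x-y|/a)\qquad(x\in\R^N).
\end{equation}
Let $\lambda$ be the largest value of $\|f-\id\|$ over the finitely many pairs $(\Pi,\Pi')$ obtained in this way. Note that $2\dist(z,\Pi)=|f(z)-z|\le C\lambda$.

Let $\mathcal P(x,s)$ be the set of hyperplanes spanned by the $(N-1)$-simplices of the triangulation of $\partial\Sigma$ that meet $B_s(x)$. We have shown that, for $s\ge\sigma$,
\begin{equation}\label{match}
\parbox{0.82\textwidth}{every point of $\partial\Sigma'\cap B_{s/2}(x)$ is within $C\lambda$ of an element of $\mathcal P(x,s)$.}
\end{equation}

\medskip
\noindent\emph{2. We have $\lambda\ge cd$.}
Let $\beta_o(x)$ be the barycentric coordinate of $x\in\partial\Sigma$ at the vertex $o$. At most $N$ of these are nonzero at any point. For $x\ne y$ on $\partial\Sigma$, separate the positive and negative terms in $x-y=\sum_o(\beta_o(x)-\beta_o(y))\,o$. This gives $x-y=t(x'-y')$, where $t=\frac12\sum_o|\beta_o(x)-\beta_o(y)|$ and $x',y'$ lie in disjoint simplices. By $h$-regularity,
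\begin{equation}\label{bary}
|\beta_o(x)-\beta_o(y)|\le t\le|x-y|/h.
\end{equation}

The set $\Sigma\triangle\Sigma'$ contains a ball of radius $cd$, and at most $C$ cells meet a ball of radius $h$. So there is $z_1\in\Sigma\triangle\Sigma'$ at distance at least $d_1=cd$ from all elements of $\mathcal P(z_1,a_1)$. Suppose that $C\lambda<d_1$, with $C$ as in \eqref{match}. For $j=1,\dots,N+1$ we construct points $z_j\in\Sigma\triangle\Sigma'$ and distinct vertices $o_j$ such that:
\begin{itemize}
\item $z_j$ is at distance at least $d_1$ from all elements of $\mathcal P(z_j,a_j)$;
\item $\beta_{o_1},\dots,\beta_{o_j}$ are positive on $\partial\Sigma\cap B_{a_j}(z_j)$.
\end{itemize}
By \eqref{close}, $\dist(z_j,\partial\Sigma)\le Cd<\sigma/20$. So the last set is nonempty, and the case $j=N+1$ is a contradiction.

For $j=1$, a point of $\partial\Sigma$ nearest to $z_1$ has a coordinate $\beta_{o_1}\ge1/N$, and \eqref{bary} gives the second property.

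Given $z_j$, every element of $\mathcal P(z_j,a_j)$ contains the affine span $Y$ of $o_1,\dots,o_j$. In particular $z_j\notin Y$. Move $z_j$ orthogonally away from $Y$ by a distance $a_j/4$, and call the end point $z_{j+1}$. Along this segment the distances from the elements of $\mathcal P(z_j,a_j)$ do not decrease. By \eqref{match}, the segment meets neither $\partial\Sigma$ nor $\partial\Sigma'$. Hence $z_{j+1}\in\Sigma\triangle\Sigma'$.

A point $y\in\partial\Sigma$ nearest to $z_{j+1}$ satisfies
\[
a_j/5\le\dist(y,Y)\le2R\sum_{o\ne o_1,\dots,o_j}\beta_o(y).
\]
So a new vertex $o_{j+1}$ has $\beta_{o_{j+1}}(y)\ge a_j/(10RN)$. By \eqref{bary}, this coordinate is positive on $\partial\Sigma\cap B_{a_{j+1}}(z_{j+1})$. Since $B_{a_{j+1}}(z_{j+1})\subset B_{a_j}(z_j)$, the remaining properties are inherited. This proves $\lambda\ge cd$.

\medskip
\noindent\emph{3. Propagation of smallness.}
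Fix $y$, $\Pi$, $\Pi'$ and $f$ as in part 1, with $\|f-\id\|=\lambda$. Near $y$, let $\tilde U$ and $\tilde U'$ be the even extensions of $U$ and $U'$ across $\Pi$ and $\Pi'$. Put $W=\tilde U-\tilde U'$, which is a bounded solution in $B_{a/2}(y)$.

We claim that $\|W\|_{L^1(B_{a/2}(y))}\le Cd$. On $G\cap G'$ this follows from Lemma~\ref{dirlip}. The points within $Cd$ of $\Pi'$ have volume at most $Cd$. At the remaining points, $T_{\Pi'}x\in G\cap G'$ and
\[
W(x)=\tilde U(T_\Pi x)-\tilde U'(T_{\Pi'}x)=W(T_{\Pi'}x)+O(d/a),
\]
by \eqref{disp} and the bound $|\nabla\tilde U|\le C/a$. This proves the claim. Interior estimates now give $|W|\le H$ on $B_{a/4}(y)$, where $H=Cda^{-N}\ge d$.

Let $x_*\in G'$ be the point at distance $a/8$ from $y$ on the normal to $\Pi'$. Consider John tubes from $x_*$ to the points of $B_*$, with $\rho=a/10$. If $c_2$ is small, \eqref{disp} shows that their balls, and the images of these balls under $f$, are at distance at least $ca$ from $\Sigma\cup\Sigma'$. On these balls $|U-U'|\le H$ by Lemma~\ref{dirlip}, and $|U\circ f-U|\le Cda^{-2}\le H$ by \eqref{disp}.

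We apply Lemma~\ref{tube} four times, along tubes of total cost at most $C\log(1/a)$. First propagate $U-U'$ from $x_0$ to $x_*$, and then $W$ from $x_*$ to $y$. In $B_{a/4}(y)$ we have
\[
\tilde U\circ f-\tilde U=W\circ T_{\Pi'}-W.
\]
Propagate this function from $y$ back to $x_*$, where it equals $U\circ f-U$. Finally, propagate $U\circ f-U$ from $x_*$ to each point of $B_*$. The result is
\[
\|U\circ f-U\|_{L^\infty(B_*)}\le Cda^{-N}(\varepsilon/d)^\vartheta,\qquad\vartheta\ge a^C.
\]
By \eqref{disp}, $\lambda\le Cd/a$, so \eqref{rigid} applies if $c_2$ is small. By part 2, the left side is then at least $cd$. Therefore $d\le(Ca^{-N})^{1/\vartheta}\varepsilon$. Since $a=ch^{N+1}$, this is \eqref{lipest}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We use the counting argument of Mandache \cite{Man}, as in \cite{DR,Ron06}. Triangulate the boundary of the unit cube in the standard way with mesh $1/n$. Raise by $1/(10n)$ an arbitrary subset of the vertices in the middle third of the top face. This gives at least $2^{cn^{N-1}}$ uniformly Lipschitz polyhedra. For $h=c/n$, they belong to $\Ao^h$, are $h$-regular, and are at mutual distance at least $h$.

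By \eqref{apriori}, their fields satisfy $|\partial^\beta U|\le C^{|\beta|+1}\beta!$ on $\overline{B_*}$. Take Taylor polynomials of degree $C|\log\varepsilon|$ at a fixed finite set of points, and round their coefficients. This divides the fields into at most $\exp(C|\log\varepsilon|^{N+1})$ classes of diameter at most $\varepsilon$ in $L^\infty(B_*)$. If $|\log\varepsilon|=cn^{(N-1)/(N+1)}$ with $c$ small, two of the polyhedra fall into the same class.
\end{proof}

\begin{oss}
For $N=3$, the Lipschitz estimate can fail if neither polyhedron is $h$-regular. For small $t>0$, put
\[
\varphi(x,y)=\begin{cases}
2t+x-y&x\ge-t,\ y\ge t,\\
-x-y&x\le-t,\ y\ge-t,\\
2t-x+y&x\le t,\ y\le-t,\\
x+y&x\ge t,\ y\le t.
\end{cases}
\]
Extend $\varphi$ to $[-t,t]^2$ once by $|x+y|$ and once by $2t-|x-y|$. Both extensions are continuous and create no new face. The two solids $\{|x|,|y|\le1,\ -3\le z\le\varphi\}$ belong to $\Ao^h$, with $h$ and the other parameters independent of $t$. They differ by a tetrahedron of size $t$, and $d\ge ct$.

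Take $F$ supported near $B_*$ in \eqref{dual}. After flattening the boundary and reflecting, De Giorgi's H\"older estimate and Caccioppoli's inequality bound the $H^1$ energy of $\tilde u$ and $\tilde\phi$ on the tetrahedron by $Ct^{1+\gamma}$, for some $\gamma>0$. Hence $\|U-U'\|_{L^\infty(B_*)}\le Cd^{1+\gamma}$.
\end{oss}

\end{document}
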